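\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\k{\mathfrak k}
\def\s{\mathfrak s}
\def\m{\mathfrak m}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\ft{\mathfrak t}
\def\su{\mathfrak{su}}
\def\cH{\mathcal H}
\def\V{\mathcal V}
\def\eps{\varepsilon}
\def\dq{/\!\!/}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Imag}{Im}

\title{\bf Sharp and uniform lower Ricci bounds for normal biquotients}
\author{Claude}
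\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove a sharp lower bound for the Ricci curvature of a normal biquotient, and we determine the compact semisimple groups whose normal biquotients share a positive lower Ricci bound. We also show that a finite fundamental group forces positive Ricci curvature on the base of every Riemannian submersion from a compact Lie group with a biinvariant metric, and on every closed manifold with an entire Grauert tube.
\end{abstract}

\section{Introduction}

Riemannian submersions preserve lower bounds for the sectional curvature, which makes compact Lie groups with biinvariant metrics the main source of nonnegatively curved manifolds. The Ricci curvature behaves less well. Pro and Wilhelm (\cite{PW}, see also \cite{EPW}) found submersions which destroy its positivity, and Example~\ref{ex:S3} below shows that this can happen even when the total space has nonnegative sectional curvature.

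Let $G$ be a compact connected Lie group with a biinvariant metric. A closed subgroup $H\subset G\times G$ acts on $G$ by $g\mapsto h_1gh_2^{-1}$. If this action is free, where we allow a finite ineffective kernel, then the orbit space $G\dq H$ with the submersion metric is called a {\em normal biquotient}. Suppose that its fundamental group is finite. Then its Ricci curvature was shown to be positive by Nash (\cite{Na}) in the homogeneous case, on a dense open set by Schwachh\"ofer and Tuschmann (\cite{ST}), and everywhere by Schwachh\"ofer (\cite{S}).

The theorem of \cite{S} is the strongest result in this direction that we know of. Its proof is by contradiction and gives no lower bound. It also depends on the group $H$, whereas Kerin and Shankar (\cite{KS}) have since found Riemannian submersions from compact Lie groups which come from no group action. So one may ask whether the group action is needed, what the best lower bound is, and whether a bound can be chosen independently of $H$.

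To state our answers, we write $\Ric(v)$ for $\Ric(v,v)$ and put
\begin{equation}\label{eq:kappa}
\kappa(H):=\min_{0\ne(x,y)\in\h}\ \frac{\min_{g\in G}|\Ad_gx-y|^2}{\max_{g\in G}|\Ad_gx-y|^2},
\end{equation}
with $\kappa(H):=1$ if $H$ is finite. For a free action, $0<\kappa(H)\le1$. Recall also that a closed real analytic Riemannian manifold has an {\em entire Grauert tube} if its adapted complex structure (\cite{LS}) exists on the whole tangent bundle.

\begin{mainthm}
Let $G$ be a compact connected Lie group with a biinvariant metric.
\begin{enumerate}
\item Let $M$ be the base of an arbitrary Riemannian submersion from $G$, or any closed manifold with an entire Grauert tube. If $\pi_1(M)$ is finite, then $\Ric_M>0$.
\item If $\pi:G\to M=G\dq H$ is a normal biquotient, then
\[
\Ric_M(\pi_*v)\ \ge\ \kappa(H)\,\Ric_G(v)\qquad\mbox{for all horizontal $v$.}
\]
For every value of $\kappa$ in $(0,1]$ there is an example in which both sides are equal and nonzero.
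\item Let $G$ be semisimple. There is a constant $c>0$ such that all normal biquotients of $G$ satisfy $\Ric\ge c$ if and only if $\g$ has no proper ideal isomorphic to $\su(2)$.
\end{enumerate}
\end{mainthm}

In particular, the normal biquotients of any given compact simple group have a common positive lower Ricci bound. The second part is a special case of a sharp estimate for general Riemannian submersions, Theorem~\ref{thm:estimate}. The constant in the third part comes from a compactness argument and is not explicit. We do not decide whether, for simple $G$, it can be taken to be a universal multiple of the Einstein constant of $G$.

The first two parts are proved in Sections~\ref{sec:flat} and~\ref{sec:estimate}, using the Pick functions which Lempert and Sz\H{o}ke (\cite{LS}) attach to geodesics. The third is proved in Section~\ref{sec:uniform}, using Wilking's decomposition of families of Jacobi fields (\cite{W}). We borrow some ideas from \cite{S}, as indicated there, but none of its results.

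\section{Jacobi fields and Riemannian submersions}\label{sec:pick}

For an endomorphism $F$ of a Euclidean space and a subspace $U$, we call $F_U:=\pr_U\circ F|_U$ the {\em compression} of $F$ to $U$. Linear maps carry the Hilbert--Schmidt norm.

By a {\em Pick function} we mean a meromorphic function $F$ on $\C$ with values in the complex symmetric matrices which is real on $\R$, has only real poles, and has positive definite imaginary part on the upper half plane. If $F$ is a Pick function, then so are $-F^{-1}$ and all compressions of $F$. The Herglotz representation (cf.\ \cite[Proposition 7.4]{LS}) reads
\begin{equation}\label{eq:herglotz}
F(z)=F_0+zF_1+\sum_\tau\Bigl(\frac1{\tau-z}-\frac\tau{1+\tau^2}\Bigr)P_\tau .
\end{equation}
Here $\tau$ runs through the poles, the coefficients are real symmetric with $F_1\ge0$ and $P_\tau\ge0$, and the convergence is locally uniform. We call $P_\tau$ the {\em mass} of $F$ at $\tau$.

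Let $\gamma:\R\to N$ be a geodesic with $\gamma'(0)=v\in T_pN$, and let $R:=R(\cdot,v)v$. We write the Jacobi field with $J(0)=x$ and $J'(0)=y$ as $C(t)x+S(t)y$.

\begin{df}
A complete connected Riemannian manifold is called {\em entire} if for every geodesic there is a Pick function $F$ with $S(t)=C(t)F(t)$ for all real $t$ outside a discrete set.
\end{df}

Symmetric spaces of nonnegative curvature are entire, with $F(z)=\tan(z\sqrt R)/\sqrt R$. This includes $G$. Closed manifolds with an entire Grauert tube are entire by \cite{LS,Sz}; see \cite[Section 3]{C} for the statement in this form.

On an entire manifold we put $\Gamma:=F^{-1}$. Then $-\Gamma$ is a Pick function, and $C(t)=S(t)\Gamma(t)$ whenever $t$ is not a pole of $\Gamma$. The Jacobi equation and the constancy of Wronskians give
\begin{equation}\label{eq:Gamma}
\Gamma(z)=\frac1z-\frac z3R+O(z^2),\qquad -\Gamma'(t)=\bigl(S(t)^*S(t)\bigr)^{-1}.
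\end{equation}
The first part of the next lemma is known (\cite{LS}, \cite{C}).

\begin{lem}\label{lem:basic}
Along a geodesic of an entire manifold the following hold.
\begin{enumerate}
\item We have $R\ge0$ and $|S(t)x|\le|t|\,|x|$. Moreover, $\Imag(-\Gamma(z))\ge\Imag(-1/z)$ if $\Imag z>0$.
\item If $Rw=0$, then the parallel extension of $w$ is a Jacobi field.
\end{enumerate}
\end{lem}

\begin{proof}
Apply (\ref{eq:herglotz}) to $-\Gamma$. Its mass at $0$ is the identity, which gives the bound on the imaginary part. Differentiating and using (\ref{eq:Gamma}), we obtain
\[
-\Gamma'(z)=\frac1{z^2}+F_1+\sum_{\tau\ne0}\frac{P_\tau}{(z-\tau)^2},\qquad
\frac13R=F_1+\sum_{\tau\ne0}\frac{P_\tau}{\tau^2}.
\]
Thus $R\ge0$ and $(S^*S)^{-1}\ge t^{-2}$. If $Rw=0$, then $F_1w=0$ and $P_\tau w=0$ for all $\tau\ne0$, so that $\Gamma(z)w=w/z$. Hence both $J(t)=C(t)w$ and $tJ(t)=S(t)w$ are Jacobi fields, which forces $J'=0$.
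\end{proof}

Now let $\pi:N\to M$ be a Riemannian submersion with $N$ complete. Write $T_pN=\V\oplus\cH$ for the vertical and horizontal spaces, identify $\cH$ with $T_{\pi(p)}M$, and let $v\in\cH$. Choose a function $f$ on $M$ which has gradient $v$ and vanishing Hessian at $\pi(p)$. The Hessian of $f\circ\pi$ at $p$ has the form
\[
B=\begin{pmatrix}T&A^t\\ A&0\end{pmatrix}.
\]
Up to sign, $T:\V\to\V$ is the shape operator of the fibre and $A:\V\to\cH$ is O'Neill's tensor, both in the direction $v$. O'Neill's formula gives
\begin{equation}\label{eq:oneill}
\Ric_M(\pi_*v)=\tr R_\cH+3|A|^2 .
\end{equation}
Horizontal geodesics project to geodesics. We apply this to those tangent to $\nabla(f\circ\pi)$ at time $0$, and to those starting at $p$. With a bar denoting objects on $M$, we get
\begin{equation}\label{eq:project}
\pi_*(C(t)+S(t)B)x=\bar C(t)\pr_\cH x,\qquad \pi_*S(t)w=\bar S(t)w
\end{equation}
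for $x\in T_pN$ and $w\in\cH$. The vertical Jacobi fields $(C(t)+S(t)B)u$ with $u\in\V$ are the {\em holonomy fields} along $\gamma$. If $\pi$ is the quotient map of an isometric action, they are the restrictions of the action fields to $\gamma$.

The following is an analogue of Aguilar's theorem (\cite{A}) on Grauert tubes of quotients by free isometric actions.

\begin{prop}\label{prop:descent}
If $N$ is entire and $N\to M$ is a Riemannian submersion, then $M$ is entire.
\end{prop}

\begin{proof}
Since $-(\Gamma+B)$ is a Pick function, so is $\bar F:=((\Gamma+B)^{-1})_\cH$. For $w\in\cH$ and $t$ outside a discrete set, put $x:=(\Gamma(t)+B)^{-1}w$. Then $(C(t)+S(t)B)x=S(t)w$, and (\ref{eq:project}) yields $\bar S(t)w=\bar C(t)\bar F(t)w$.
\end{proof}

\section{Entire manifolds with Ricci-flat directions}\label{sec:flat}

We first show that planes of zero curvature exponentiate to flats. This was proved by Wilking for normal biquotients and by Tapp for all bases of Riemannian submersions from $G$ (see \cite{T}).

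\begin{lem}\label{lem:flats}
Let $M$ be entire, and let $v,w\in T_pM$ satisfy $\langle R(w,v)v,w\rangle=0$. Let $w(t)$ be the parallel extension of $w$ along $\gamma(t)=\exp(tv)$, and put $\sigma(t,s):=\exp(sw(t))$. Then the $t$-curves of $\sigma$ are geodesics, and $\partial_t\sigma$ is parallel along the $s$-curves.
\end{lem}

\begin{proof}
Let $Z\subset TM\oplus TM$ be the set of all such pairs $(v,w)$. Since the curvature is nonnegative, $R(v,w)v=R(v,w)w=0$ on $Z$. Let $X_1$ and $X_2$ be the vector fields on $TM\oplus TM$ whose values at $(v,w)$ are the horizontal lifts of $v$ and $w$. Their flows $\phi^1,\phi^2$ are given by parallel transport along geodesics, so they preserve $Z$ by Lemma~\ref{lem:basic}.2.

Up to sign, $[X_1,X_2]$ is the vertical vector $(R(v,w)v,R(v,w)w)$, which vanishes on $Z$. Hence $\frac d{dt}(\phi^1_t)^*X_2=(\phi_t^1)^*[X_1,X_2]=0$ at the points of $Z$. Thus $\phi^1_t$ maps integral curves of $X_2$ in $Z$ to integral curves of $X_2$. So the flows commute on $Z$, and this is the assertion.
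\end{proof}

\begin{thm}\label{thm:split}
The universal cover of a closed entire manifold $M$ is isometric to $M'\times\R^k$, where $M'$ has positive Ricci curvature.
\end{thm}

\begin{proof}
Let $v\in T_pM$ be a unit vector with $\Ric(v)=0$. Then Lemma~\ref{lem:flats} applies to every $w\in v^\perp$. Consider
\[
\Phi:\R\times v^\perp\to M,\qquad\Phi(t,w):=\exp(w(t)).
\]
Its $t$-curves are unit speed geodesics, and $\partial_t\Phi$ is a parallel Jacobi field along $s\mapsto\Phi(t,sw)$. The Jacobi fields obtained by varying $w$ vanish at $s=0$ and have initial derivative orthogonal to $\partial_t\Phi$, so they stay orthogonal to $\partial_t\Phi$. Let $D\subset v^\perp$ be a ball about $0$ whose radius is less than the injectivity radius of $M$. It follows that $\Phi$ is a local diffeomorphism on $\R\times D$, and that the induced metric has the form $dt^2+g_t$.

The shape operator $U=\nabla\partial_t$ of the slices satisfies
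\[
(\tr U)'=-|U|^2-\Ric(\partial_t)\le-(\tr U)^2/\dim M
\]
along each $t$-curve. As this holds on all of $\R$, we get $\tr U=0$ and then $U=0$.

So every vector in $\ker\Ric$ extends to a local parallel field, which again lies in $\ker\Ric$. Hence $\dim\ker\Ric$ is lower semicontinuous. It is also upper semicontinuous, and therefore constant. Thus $\ker\Ric$ is a subbundle which is locally spanned by parallel fields, and de Rham's theorem completes the proof.
\end{proof}

If $\pi_1(M)$ is finite, then $k=0$. Together with Proposition~\ref{prop:descent}, this proves part 1 of the Main Theorem. In that statement, $G$ cannot be replaced by an arbitrary closed manifold of nonnegative sectional and positive Ricci curvature.

\begin{ex}\label{ex:S3}
On a circle bundle over $S^2$ consider the metric $dr^2+f(r)^2d\theta^2+\varphi(r)^2\eta^2$, where the connection form satisfies $d\eta=(2a/\varphi)f\,dr\wedge d\theta$ with $a=a(r)$. In the associated orthonormal frame, $e_2\wedge e_3$ is an eigenvector of the curvature operator with eigenvalue $a^2-f'\varphi'/(f\varphi)$. On the span of $e_1\wedge e_2$ and $e_1\wedge e_3$, the curvature operator is
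\[
\begin{pmatrix}-f''/f-3a^2&-a'-2a\varphi'/\varphi\\ -a'-2a\varphi'/\varphi&a^2-\varphi''/\varphi\end{pmatrix}.
\]
Choose a smooth function $b$ on $[0,\pi]$ which vanishes near $0$, is constant near $\pi$, and satisfies $0\le b'\le1$ and $b\ge r-\frac1{10}$. Then $b^2+2\cos r\ge2-\pi/5>b'^2$. Put
\[
f=\sin r,\qquad\varphi=1+2\eps^2\cos r,\qquad a=\eps b,
\]
and give the circle the period $\int d\eta>0$, so that the total space is $S^3$. The eigenvalue above is $\eps^2(b^2+2\cos r)+O(\eps^4)$. The matrix has first entry $1+O(\eps^2)$ and determinant $\eps^2(b^2+2\cos r-b'^2)+O(\eps^4)$. So the curvature is positive for small $\eps>0$.

Now change $f$ inside an interval in $(0,\pi/2)$ on which $b=0$, keeping $f'>0$ and $f''\le0$, so that $f$ becomes affine on a subinterval. On that interval the curvature operator is diagonal, with one nonnegative and two positive entries. Hence $S^3$ has nonnegative sectional and positive Ricci curvature, while the base $S^2$ contains a flat annulus.
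\end{ex}

\section{Submersions with bounded holonomy}\label{sec:estimate}

\begin{thm}\label{thm:estimate}
Let $\pi:N\to M$ be a Riemannian submersion with $N$ entire, and let $v$ be horizontal. Suppose that $0<\delta<1$ and that $|J(t)|^2\ge\delta|J(0)|^2$ for all $t\in\R$ and all holonomy fields $J$ along $\exp(tv)$. Then
\begin{equation}\label{eq:estimate}
\Ric_M(\pi_*v)\ \ge\ \delta\Ric_N(v)+\frac{3\delta}{1-\delta}\,|T|^2 .
\end{equation}
\end{thm}

\begin{proof}
Put $\eps:=1-\delta$. With respect to $\V\oplus\cH$, write
\[
\Psi(z):=\Gamma(z)+B-\frac\delta z\pr_\V=\begin{pmatrix}a(z)&b(z)^t\\ b(z)&d(z)\end{pmatrix}.
\]
By Lemma~\ref{lem:basic}.1, $-\Psi$ is a Pick function. Hence so are $a^{-1}$ and
\[
\Theta:=-\bigl((\Psi^{-1})_\cH\bigr)^{-1}=b\,a^{-1}b^t-d .
\]
We shall compare the masses of these two functions. From (\ref{eq:Gamma}) we get
\begin{align*}
a(z)^{-1}&=\frac z\eps-\frac{z^2}{\eps^2}T+z^3\Bigl(\frac{T^2}{\eps^3}+\frac{R_\V}{3\eps^2}\Bigr)+O(z^4),\\
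\Theta(z)&=-\frac1z+z\Bigl(\frac{R_\cH}3+\frac{AA^t}\eps\Bigr)+O(z^2).
\end{align*}
Let $P_\tau$ and $Q_\tau$ be the masses of $a^{-1}$ and $\Theta$. Comparing coefficients with (\ref{eq:herglotz}) gives
\begin{equation}\label{eq:sums}
\frac{T^2}{\eps^3}+\frac{R_\V}{3\eps^2}=\sum_{\tau}\frac{P_\tau}{\tau^4},\qquad
\frac{R_\cH}3+\frac{AA^t}\eps\ \ge\ \sum_{\tau\ne0}\frac{Q_\tau}{\tau^2}.
\end{equation}

We may assume that $a^{-1}$ and $\Gamma$ have no common pole. Indeed, $0$ is not a pole of $a^{-1}$. Near a pole $\tau\ne0$ of $\Gamma$ we have $a(z)=P/(z-\tau)+a_0(z)-\delta/z$, where $P\ge0$ and the holomorphic function $a_0$ do not depend on $\delta$. Then $a^{-1}$ is holomorphic at $\tau$ unless $\delta/\tau$ is an eigenvalue of the compression of $a_0(\tau)$ to $\ker P$. This excludes only countably many $\delta$. Since the hypothesis persists when $\delta$ is decreased, (\ref{eq:estimate}) follows for these values by continuity.

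Now let $\tau$ be a pole of $a^{-1}$. Since $a,b,d$ are holomorphic at $\tau$, we have
\[
a(\tau)P_\tau=0,\qquad Q_\tau=b(\tau)P_\tau b(\tau)^t .
\]
For $u$ in the image of $P_\tau$, the holonomy field with $J(0)=u$ therefore satisfies
\[
J(\tau)=S(\tau)(\Gamma(\tau)+B)u=S(\tau)\Bigl(\frac\delta\tau u+b(\tau)u\Bigr).
\]
The hypothesis and Lemma~\ref{lem:basic}.1 give $\delta|u|^2\le\delta^2|u|^2+\tau^2|b(\tau)u|^2$. Applying this to an eigenbasis of $P_\tau$, we get $\tr Q_\tau\ge\delta\eps\,\tau^{-2}\tr P_\tau$. So (\ref{eq:sums}) implies
\[
\frac{\tr R_\cH}3+\frac{|A|^2}\eps\ \ge\ \frac{\delta|T|^2}{\eps^2}+\frac{\delta\tr R_\V}{3\eps}.
\]
Multiply by $3\eps$, add $\delta\tr R_\cH$ to both sides, and use (\ref{eq:oneill}).
\end{proof}

For a biquotient, the holonomy fields are action fields, and the action field of $(x,y)\in\h$ has length $|\Ad_{g^{-1}}x-y|$ at $g$. Hence every positive $\delta<\kappa(H)$ satisfies the hypothesis, and the inequality in part 2 of the Main Theorem follows. For $\kappa=1$, equality holds when $H$ is trivial. The next example gives equality for all other values and so completes the proof of part 2.

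\begin{ex}\label{ex:sharp}
Let $S^3$ be the group of unit quaternions, and let $G=S^3\times S^3$ with factors of radii $1$ and $\rho$. Let $H\cong S^3$ act by $(g_1,g_2)\mapsto(hg_1h^{-1},hg_2)$. Then $\kappa(H)=\rho^2/(\rho^2+4)$.

The geodesic $\gamma(r)=(e^{ir},1)$ is horizontal, and along it the action fields of $i,j,k$ are
\[
(0,i),\qquad(-2k\sin r,\,j),\qquad(2j\sin r,\,k).
\]
Let $v=\gamma'(r)$ with $0<r<\pi$, and put $q:=\rho^2+4\sin^2r$. The hypothesis of Theorem~\ref{thm:estimate} holds with $\delta=\rho^2/q$, and
\[
\Ric_G(v)=2,\qquad\tr R_\cH=2\delta,\qquad|A|^2=\frac{8\rho^2\cos^2r}{q^2},\qquad|T|^2=\frac{32\sin^2r\cos^2r}{q^2}.
\]
Thus (\ref{eq:estimate}) is an equality for all $r$ and $\rho$. At $r=\pi/2$ it reads $\Ric_M(\pi_*v)=\kappa(H)\Ric_G(v)$.
\end{ex}

\begin{rem}
The number $\kappa(H)$ can be computed on a maximal torus. Conjugate $H$ so that it has a maximal abelian subalgebra $\ft_H\subset\ft\oplus\ft$, where $\ft\subset\g$ is maximal abelian. In (\ref{eq:kappa}) it suffices to take $(x,y)\in\ft_H$. At an extremum in $g$ we have $[\Ad_gx,y]=0$, so it also suffices to let $g$ run through the Weyl group.
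\end{rem}

\begin{rem}
For every Riemannian submersion from $G$ and every horizontal $v$, the hypothesis of Theorem~\ref{thm:estimate} holds for some $\delta>0$. Indeed, holonomy fields on $G$ are bounded by \cite[Lemma 4.1]{T}, so their component $J_0$ in $\ker R$ is parallel. Hence $|J_0|^2+\langle RJ,J\rangle+|J'|^2$ is constant. This quantity is comparable to $|J|^2$, since $|J'|/|J|$ is uniformly bounded by compactness.
\end{rem}

\section{Biquotients with almost Ricci-flat directions}\label{sec:uniform}

In this section $G$ is semisimple. Even for simple $G$, the number $\kappa(H)$ can be arbitrarily small, so a uniform bound needs another argument. We shall show that a sequence of biquotients with almost Ricci-flat directions leads to a possibly non-free action with a Ricci-flat direction, whose semisimple part still acts freely. Such actions turn out to require a factor $\su(2)$. The splitting $\g=\s\oplus\s^\perp$, the operators $P_w$ and the reduction to one factor are adapted from \cite[Section 4]{S}.

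We trivialize $TG$ by left translations. The action field of $h=(h_1,h_2)\in\g\oplus\g$ is then $h\cdot g:=\Ad_{g^{-1}}h_1-h_2$. For $0\ne v\in\g$ put
\[
\gamma(t):=\exp(tv),\qquad\s:=\ker\ad_v,\qquad\s^\perp=[v,\g],\qquad J_h(t):=h\cdot\gamma(t).
\]
Along $\gamma$ the covariant derivative is $\frac d{dt}+\frac12\ad_v$, and $R=-\frac14\ad_v^2$. So each $\ad_v$-invariant subspace of $\g$ defines a parallel $R$-invariant subbundle. Note that the $\s$-component of the Jacobi field $J_h$ is constant. For the symplectic form $\omega(J,\tilde J)=\langle J,\tilde J'\rangle-\langle J',\tilde J\rangle$ on Jacobi fields, we compute
\begin{equation}\label{eq:omega}
J_h'(t)=-\tfrac12[v,\Ad_{\gamma(-t)}h_1+h_2],\qquad\omega(J_h,J_{\tilde h})=\langle v,[h,\tilde h]\cdot e\rangle .
\end{equation}
For a space $L$ of Jacobi fields we write $L(t):=\{J(t)\mid J\in L\}$.

\begin{lem}\label{lem:zeros}
Let $E\subset\s^\perp$ be $\ad_v$-invariant. Let $L$ be an isotropic space of Jacobi fields with values in $E$, and suppose that $L(t_0)=E$ for some $t_0$. Then $\dim L=\dim E$, and $L$ is spanned by fields which have a zero.
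\end{lem}

\begin{proof}
The Jacobi fields with values in $E$ form a symplectic space of dimension $2\dim E$, so $\dim L=\dim E$. Add to $L$ the Jacobi fields which are orthogonal to $E\oplus\R v$ and vanish at $0$. We get a Lagrangian space of normal Jacobi fields, and it contains no nonzero parallel field because $R>0$ on $E$. By \cite[Corollary 10]{W}, a Lagrangian space of normal Jacobi fields along a complete geodesic in nonnegative curvature is spanned by its parallel fields and its fields with a zero. Projecting to $E$ gives the claim.
\end{proof}

\begin{prop}\label{prop:simple}
Let $\g$ be simple, and let $\h\subset\g\oplus\g$ be a subalgebra such that the group $K$ of isometries of $G$ generated by $[\h,\h]$ acts freely. If
\begin{equation}\label{eq:flatdir}
[v,\g]\subset\h\cdot e\subset v^\perp
\end{equation}
for some $v\ne0$, then $\g\cong\su(2)$.
\end{prop}

\begin{proof}
Put $\cH:=(\h\cdot e)^\perp$, so that (\ref{eq:flatdir}) says $v\in\cH\subset\s$. The isotropy algebra at $g\in G$ may be identified with
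\[
\fa(g):=\{c\in\g\mid(\Ad_gc,c)\in\h\}.
\]
It is abelian, since the isotropy algebra meets $[\h,\h]$ trivially. It acts on $T_gG=\g$ by $\ad$ and preserves $(\h\cdot g)^\perp$. Put $\fa_t:=\fa(\gamma(t))$ and $D_t:=[v,\fa_t]\subset\s^\perp$.

The space $L:=\{J_h\mid h\in\h,\ h\cdot e\in\s^\perp\}$ has values in $\s^\perp$, is isotropic by (\ref{eq:omega}), and satisfies $L(0)=\s^\perp$. By (\ref{eq:omega}), $D_t$ consists of the derivatives $J'(t)$ of those $J\in L$ which vanish at $t$. Such a field takes values in the $\ad_v$-invariant subspace generated by $D_t$. Thus Lemma~\ref{lem:zeros} gives
\begin{equation}\label{eq:span}
\s^\perp=\operatorname{span}\{\ad_v^k(D_t)\mid t\in\R,\ k\ge0\}.
\end{equation}
Moreover, $\pr_\s$ maps $\h\cdot\gamma(t)$ onto $\s\cap\cH^\perp$, and its kernel $L(t)$ has dimension $\dim\s^\perp-\dim D_t$. The space $(\h\cdot\gamma(t))^\perp$ contains $\cH$, and hence $D_t$ by its $\fa_t$-invariance. Counting dimensions, we get
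\begin{equation}\label{eq:normal}
(\h\cdot\gamma(t))^\perp=\cH\oplus D_t .
\end{equation}

\smallskip\noindent{\em Step 1: $\cH$ is abelian.}
For $w\in\cH$ let $P_w:=\ad_v^{-1}\ad_w$ on $\s^\perp$. This map is symmetric and commutes with $\ad_v$. Fix $t$. For $c\in\fa_t$ we have $P_w[v,c]=\pr_{\s^\perp}[w,c]$, which lies in $D_t$ by (\ref{eq:normal}). So $P_w$ preserves $D_t$, and
\begin{equation}\label{eq:Pw}
\langle P_w[v,c],[v,c']\rangle=-\langle w,\ad_c\ad_{c'}v\rangle\qquad\mbox{for }c,c'\in\fa_t .
\end{equation}

Choose $c_0\in\fa_t$ on which distinct weights of $\fa_t$ on $\g\otimes\C$ take distinct values, and put $X:=\ad_{c_0}$. Then each $\ad_c\ad_{c'}$ is a polynomial in $X^2$. Let $v_s:=e^{sX}v$ and
\[
U:=\operatorname{span}\{X^{2k}v\mid k\ge0\}=\operatorname{span}\{v_s+v_{-s}\mid s\in\R\}.
\]
Since $\ad_cX^{2k}$ is skew symmetric, $U$ is orthogonal to $D_t$. Hence $U\subset\cH$ by (\ref{eq:normal}). By (\ref{eq:Pw}), the restriction $P_w|_{D_t}$ depends only on $\pr_Uw$.

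We claim that $U$ is abelian. As $[v,U]=0$, the function $\psi(s):=[v,v_s]$ is odd, and therefore
\[
\psi(s)=[v_{-s},v]=e^{-sX}\psi(s).
\]
For small $s\ne0$ this means that $X\psi(s)=0$, and by analyticity the same holds for all $s$. Thus $[v_r,v_s]=e^{rX}\psi(s-r)=\psi(s-r)$. Since $\psi$ is odd, it follows that $[v_r+v_{-r},v_s+v_{-s}]=0$, as claimed.

Consequently, for $w,w'\in\cH$ the map $[P_w,P_{w'}]=\ad_v^{-2}\ad_{[w,w']}$ vanishes on every $D_t$, and hence on $\s^\perp$ by (\ref{eq:span}). The subalgebra generated by $\s^\perp$ is normalized by $\s$, so it is a nonzero ideal and equals $\g$. Therefore $[w,w']=0$.

\smallskip\noindent{\em Step 2: $\dim\cH=1$.}
By Step 1, every nonzero element of $\cH$ satisfies (\ref{eq:flatdir}). So we may assume that $v$ is generic, in the sense that $\s$ is the centralizer of $\cH$. Decompose $\s^\perp=\bigoplus_\alpha E_\alpha$ into the common eigenspaces of the $P_w$, where $\alpha\in\cH^*$ and $\alpha(v)=1$. Each $E_\alpha$ is $\ad_\s$-invariant, and
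\begin{equation}\label{eq:alpha}
\ad_w=\alpha(w)\ad_v\quad\mbox{on }\s\oplus E_\alpha .
\end{equation}
Since the $P_w$ preserve $D_t$, (\ref{eq:span}) shows that $E_\alpha$ is spanned by the vectors $\ad_v^kc$ with $k\ge1$ and $c\in\fa_t\cap(\s\oplus E_\alpha)$, $t\in\R$.

Suppose that two different forms $\alpha,\beta$ occur. They are linearly independent, because $\alpha(v)=\beta(v)=1$. Let $c\in\fa_t\cap(\s\oplus E_\alpha)$ and $c'\in\fa_{t'}\cap(\s\oplus E_\beta)$, and choose $w\in\cH$ with $\alpha(w)=t$ and $\beta(w)=t'$. By (\ref{eq:alpha}), both $c$ and $c'$ lie in $\fa(\exp w)$, so $[c,c']=0$.

Next choose $w_1,w_2\in\cH$ on which $(\alpha,\beta)$ takes the values $(1,0)$ and $(0,1)$. Applying $\ad_{w_1}^k\ad_{w_2}^l$ to $[c,c']=0$ gives $[\ad_v^kc,\ad_v^lc']=0$. Hence $[E_\alpha,E_\beta]=0$ whenever $\alpha\ne\beta$. The subalgebra generated by $E_\alpha$ is then a nonzero ideal which commutes with $E_\beta$, and this is impossible. So only one $\alpha$ occurs. Its kernel is central by (\ref{eq:alpha}), and thus $\dim\cH=1$.

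\smallskip\noindent{\em Step 3: $\dim G=3$.}
The group $K$ is compact, connected and semisimple, possibly trivial. Its orbit space $M_0$ is a closed manifold of dimension $n\ge1$ with finite fundamental group. The centre of $\h$ generates a group of isometries of $M_0$ whose closure is a torus. By Step 2, this torus has an orbit of codimension at most one. As $\pi_1(M_0)$ is finite, the action is not transitive, and its orbit space is an interval.

Thus $M_0$ is a union of two disc bundles, glued along a torus of dimension $n-1$. The boundary spheres of the discs are orbits of abelian groups, so the two bases are tori of dimension at least $n-2$. The Mayer--Vietoris sequence gives
\[
0=b_1(M_0)\ge2(n-2)-(n-1).
\]
Hence $n\in\{2,3\}$, and the universal cover of $M_0$ is a homotopy sphere. In particular, $\pi_3(M_0)$ has rank one and $\pi_4(M_0)$ is finite. Since $\pi_3(G)$ has rank one and $\pi_2(K)=0$, the homotopy sequence of $K\to G\to M_0$ shows that $\pi_3(K)$ is finite. So $K$ is trivial and $\dim G=n\le3$.
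\end{proof}

\begin{thm}\label{thm:uniform}
If $\g$ is semisimple and has no ideal isomorphic to $\su(2)$, then the normal biquotients of $G$ have a common positive lower Ricci bound.
\end{thm}

\begin{proof}
Otherwise there are groups $H_i$ acting freely and horizontal unit vectors $\xi_i\in TG$ whose images in $G\dq H_i$ have Ricci curvature tending to $0$. We may take the $H_i$ connected, and we pass to subsequences without further mention.

There are only finitely many conjugacy classes of semisimple subalgebras of $\g\oplus\g$ (\cite{R}). So we may assume that $[H_i,H_i]=K$ is fixed, and that $H_i\subset\hat H:=KZ$ for a fixed maximal torus $Z$ of the centralizer of $K$. Then $K$ acts freely, $[\hat\h,\hat\h]=\k$, and $\hat H$ normalizes each $H_i$. After one more conjugation, $\xi_i\to\xi=(e,v)$, and $v\perp\k\cdot e$.

The group $\hat H$ acts isometrically on $TG$ with the Sasaki metric. Moving $\xi_i$ by elements of $\hat H$, we may assume that $\xi_i=\exp_\xi y_i$, where $y_i\to0$ lies in the slice $\Sigma:=(\hat\h\cdot\xi)^\perp\subset T_\xi TG$. We identify $T_\xi TG$ with the space of Jacobi fields along $\gamma(t)=\exp(tv)$ by means of their initial data. Then $h\cdot\xi=J_h$.

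\smallskip\noindent{\em Step 1: the limit of the holonomy fields.}
Let $\V_i$, $T_i$, $A_i$ be the data of $G\to G\dq H_i$ at $\xi_i$. We may assume that $\V_i\to\V\subset\g$ and that
\[
\h_i\cdot\xi_i=\{(u,T_iu+A_iu)\mid u\in\V_i\}
\]
converges to a space $V$ of Jacobi fields. This space is isotropic, and $\dim V=\dim\V$. By (\ref{eq:oneill}), $A_i\to0$ and $R$ vanishes on $\V^\perp$. Thus $\s^\perp\subset\V$, so that $\V$ is $\ad_v$-invariant, and the initial data of all $J\in V$ lie in $\V\oplus\V$. Hence these fields take values in $\V$. The times at which some nonzero member of an isotropic space vanishes are isolated. So there is a $t_0$ with
\begin{equation}\label{eq:t0}
\s^\perp\subset\V=V(t_0).
\end{equation}

\smallskip\noindent{\em Step 2: $\s^\perp\subset\hat\h\cdot\gamma(t_0)$.}
Let $\fb\subset\hat\h$ be the isotropy algebra of $\xi$. It is abelian, since $\fb\cap\k=0$. It acts on $\hat\h$, on the Jacobi fields and on $\g$, and the maps $h\mapsto J_h$ and $J\mapsto J(t_0)$ are equivariant. We denote real isotypic components by a subscript $\chi$, with $\chi=0$ for the trivial one. Note that $\hat\h_\chi=\k_\chi$ for $\chi\ne0$.

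For $y\in\Sigma_\chi$ the space $\fb\cdot y$ has dimension at most one. So $\fb\cdot y_i\subset\bigoplus_{\chi\ne0}\ell_{\chi,i}$ with subspaces $\ell_{\chi,i}\subset\Sigma_\chi$ of dimension at most one, and we may assume that $\ell_{\chi,i}\to\ell_\chi$. If $\m$ is a complement of $\fb$ in $\hat\h$, then
\[
\h_i\cdot\xi_i\ \subset\ \m\cdot\xi_i+(d\exp_\xi)_{y_i}\Bigl(\bigoplus_{\chi\ne0}\ell_{\chi,i}\Bigr).
\]
The summands on the right converge to subspaces whose sum is direct. Therefore
\begin{equation}\label{eq:V}
V\subset\hat\h\cdot\xi\oplus\bigoplus_{\chi\ne0}\ell_\chi .
\end{equation}

Let $\chi\ne0$ and $E:=(\s^\perp)_\chi$. By (\ref{eq:t0}) and (\ref{eq:V}), $E\subset\k_\chi\cdot\gamma(t_0)+\ell_\chi(t_0)$. So the image of $E$ in $\g_\chi/(\k_\chi\cdot\gamma(t_0))$ has dimension at most one. This image is a $\fb$-submodule, hence of even dimension, and so it vanishes. Thus $E\subset\k_\chi\cdot\gamma(t_0)$.

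The fields $J_h$ with $h\in\k_\chi$ and $J_h(t_0)\in E$ take values in $\g_\chi\cap\s^\perp=E$, and they form an isotropic space by (\ref{eq:omega}). By Lemma~\ref{lem:zeros}, this space is spanned by fields with a zero. Since $K$ acts freely, it follows that $E=0$. Hence $\fb$ acts trivially on $\s^\perp$. Projecting (\ref{eq:t0}) and (\ref{eq:V}) to the trivial components now gives $\s^\perp\subset\hat\h\cdot\gamma(t_0)$.

\smallskip\noindent{\em Step 3: reduction to a simple ideal.}
After a left translation by $\gamma(-t_0)$, we have $[v,\g]\subset\hat\h\cdot e$, and still $v\perp\k\cdot e$. Choose a simple ideal $\g_1$ in which $v$ has a component $v_1\ne0$, and let $G_1\subset G$ be the corresponding subgroup. Put
\[
\h':=\{h\in\hat\h\mid h\cdot e\in\g_1\}\cap\{h\in\hat\h\mid h\cdot e\perp v\}.
\]
The first set is the Lie algebra of the subgroup of $\hat H$ preserving $G_1$, and the second contains $[\hat\h,\hat\h]$. So $\h'$ is a subalgebra. It acts on $G_1$ through its projection $\h$ to $\g_1\oplus\g_1$, and
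\[
[v_1,\g_1]\subset\h\cdot e\subset v_1^\perp .
\]
Since $[\h',\h']\subset\k$, the group generated by $[\h,\h]$ acts freely on $G_1$. Proposition~\ref{prop:simple} gives $\g_1\cong\su(2)$, contrary to our hypothesis.
\end{proof}

\begin{proof}[Proof of part 3 of the Main Theorem]
If $\g\cong\su(2)$, then $G$ has constant curvature $c>0$. No quotient is one-dimensional, since $\pi_1(G)$ is finite, and so $\Ric\ge c$ by O'Neill's formula. Together with Theorem~\ref{thm:uniform}, this shows that the condition is sufficient.

Conversely, let $\g=\g_1\oplus\g_2$ with $\g_1\cong\su(2)$ and $\g_2\ne0$. Choose circles $Z_j\subset G_j$ in the corresponding normal subgroups, and a homomorphism $\phi_k:Z_2\to Z_1$ of even degree $k$. Put
\[
H_k:=\{(\phi_k(z)z,\,z')\mid z\in Z_2,\ z'\in Z_1\}.
\]
If such an element has a fixed point, then $z\in G_1\cap G_2$ is central of order at most two. Then $\phi_k(z)=e$ and $z'=z$, so the element acts trivially. Thus $G\dq H_k$ is a biquotient.

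The manifold $G/Z_1$ is isometrically covered by $S^2\times G_2$. The remaining circle translates $G_2$ with a fixed speed and rotates the round sphere $S^2$ with a speed proportional to $k$. Let $v$ be a unit vector tangent to a meridian at a point of the equator. It is horizontal for this circle action. The action field has vanishing covariant derivative in the direction $v$, so $A=0$. The Jacobi operator of $v$ has rank one, and its image makes an angle $O(1/k)$ with the action field. By (\ref{eq:oneill}), the Ricci curvature of $G\dq H_k$ in the direction $v$ is $O(1/k^2)$. So there is no common positive lower bound.
\end{proof}

\end{document}
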